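\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Fault-tolerant five-qubit error correction on a minimal chain of seven qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The five-qubit code is a natural choice for quantum error correction (QEC) on a small superconducting processor. However, the circuits proposed for it on a ring of qubits are not fault tolerant, while the smallest fault-tolerant ones need richer connectivity. We give a fault-tolerant circuit on an open chain of 7 qubits, with iSWAP gates between neighbors and a fixed schedule. We prove that its logical error per cycle is quadratic in the strength of arbitrary local Markovian noise. For the ten-qubit ring circuit of Simakov, Besedin and Ustinov, this error is linear in the depolarizing gate error for every decoder. We also prove that 7 is the minimum: no protocol on 6 qubits is fault tolerant, even with an arbitrary code, arbitrary two-qubit gates between any qubits, and adaptive measurements. All results are analytic.
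\end{abstract}

\maketitle

\section{Introduction}

A quantum memory has to remove errors by means of operations that are themselves noisy. Five qubits are necessary and sufficient to correct one error when the operations are perfect~\cite{Laflamme,Bennett,KL}. With noisy operations, a single faulty gate can damage two qubits and defeat the code. A circuit that avoids this is called fault tolerant, and its logical error rate is of second order in the physical one. For superconducting processors the cost of such a circuit is set both by the number of qubits and by the couplers between them.

Several proposals reduce this cost by using the iSWAP gate, which entangles two qubits and exchanges them at once~\cite{Schuch}. Simakov, Besedin and Ustinov~\cite{Simakov} placed the five-qubit code on a ring of 10 qubits and found in simulations that it outperforms Surface-17 on average. Antipov, Kiktenko and Fedorov~\cite{Antipov} reduced the ring to 6 qubits. Both circuits collect each syndrome bit on one unprotected ancilla.

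Fault tolerance with few qubits is achieved with flags, which are ancillas that signal a possible correlated error~\cite{Yoder,Chao}. The closest work to ours is that of Chao and Reichardt~\cite{Chao}, who correct the five-qubit code with 7 qubits. Their syndrome qubit interacts with all six others, and the circuit changes in response to the measurement results. Flag circuits have since been adapted to planar layouts~\cite{Reichardt,Lao} and demonstrated on a spin register~\cite{Abobeih}. Reichardt~\cite{Reichardt} showed that some larger codes need fewer than two ancillas, but we know of no lower bound that rules out six qubits in total.

A chain is the hardest connected layout, because a faulty swap of two data qubits is already an uncorrectable error. The known remedies are next-nearest-neighbor gates or additional qubits beside the chain~\cite{Gottesman,Bolsmann}, and larger concatenated codes~\cite{Stephens,Gidney}.

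In this paper we show that 7 qubits in an open chain are enough, with iSWAP as the only two-qubit gate and with no feedback. We then show that 6 qubits are not enough for any code or connectivity. The chain therefore has the fewest qubits of any fault-tolerant memory built from two-qubit gates, and the fewest couplers that can connect them. Table~\ref{tab:compare} compares it with the earlier circuits.

\begin{table}[b]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline\hline
Circuit & Qubits & Layout & Gates & Feedback & FT\\
\hline
Ref.~\cite{Simakov} & 10 & ring & 20 & no & no\\
Ref.~\cite{Antipov} & 6 & ring & 16 & no & no\\
Ref.~\cite{Chao} & 7 & star & 24 & yes & yes\\
This work & 7 & chain & 48 & no & yes\\
\hline\hline
\end{tabular}
\caption{Circuits for the five-qubit code. ``Gates'' counts the two-qubit gates in one fault-free extraction of the full syndrome. Fault tolerance (FT) is defined by Eq.~\eqref{eq:ft}.}
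\label{tab:compare}
\end{table}

\section{Methods}

We first present the circuit and then specify the experiment and the noise for which it is analyzed.

\subsection{Quantum circuit}

The stabilizer group of the five-qubit code is generated by
\begin{equation}
g_i=Z_iX_{i+1}X_{i+2}Z_{i+3},
\end{equation}
with indices modulo 5. The logical operators are $X_L=X^{\otimes5}$, $Y_L=Y^{\otimes5}$ and $Z_L=Z^{\otimes5}$. Every Pauli operator of weight one or two has a nonzero syndrome. The operators $X_1Z_2X_3$ and $Z_0Z_1X_3$ commute with all $g_i$ and act nontrivially on the logical qubit.

The group is invariant under cyclic shifts and under the relabeling $X\to Y\to Z\to X$ of all data qubits. The relabeling turns $g_i$ into
\begin{equation}
g_i'=X_iY_{i+1}Y_{i+2}X_{i+3}=g_ig_{i+2}g_{i+3}.
\end{equation}
We measure $g_0$, $g_1$, $g_1'$ and $g_0'$, none of which wraps around the ends of the chain. These four operators are independent, since every nontrivial product of $g_0$ and $g_0'$ acts on qubit 0, while $g_1$ and $g_1'$ do not.

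Besides the data qubits $0,\dots,4$, the chain holds a syndrome qubit $c$ and a flag qubit $f$. We write $(u,v,P)$ for the controlled-$P$ gate with control $u$ and neighboring target $v$, followed by the exchange of their positions. Since
\begin{equation}
\text{iSWAP}=\text{SWAP}\cdot\text{CZ}\cdot(S\otimes S),
\end{equation}
this is one iSWAP gate up to single-qubit Clifford gates~\cite{Schuch}. The labels follow the computational qubits as they move.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline\hline
$t$ & Gate & Chain after the gate\\
\hline
 & reset $c$ to $|+\rangle$, $f$ to $|0\rangle$ & $c\;0\;f\;1\;2\;3\;4$\\
1 & $(c,0,Z)$ & $0\;c\;f\;1\;2\;3\;4$\\
2 & $(c,f,X)$ & $0\;f\;c\;1\;2\;3\;4$\\
3 & $(c,1,Z)$ & $0\;f\;1\;c\;2\;3\;4$\\
4 & $(f,1,Z)$ & $0\;1\;f\;c\;2\;3\;4$\\
5 & $(c,f,X)$ & $0\;1\;c\;f\;2\;3\;4$\\
\hline
 & measure $Z_f$, reset $f$ to $|0\rangle$ & \\
\hline
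6 & $(c,f,X)$ & $0\;1\;f\;c\;2\;3\;4$\\
7 & $(c,2,Z)$ & $0\;1\;f\;2\;c\;3\;4$\\
8 & $(c,3,X)$ & $0\;1\;f\;2\;3\;c\;4$\\
9 & $(c,3,Y)$ & $0\;1\;f\;2\;c\;3\;4$\\
10 & $(c,2,Y)$ & $0\;1\;f\;c\;2\;3\;4$\\
11 & $(c,f,X)$ & $0\;1\;c\;f\;2\;3\;4$\\
12 & $(c,1,X)$ & $0\;c\;1\;f\;2\;3\;4$\\
 & measure $X_c$ and $Z_f$ & \\
\hline\hline
\end{tabular}
\caption{The block that measures $g_0$. Each numbered line is one iSWAP gate between neighbors.}
\label{tab:block}
\end{table}

The basic block is given in Table~\ref{tab:block}. In gates 2--5 the two ancillas cross qubit 1 together. In gates 6--11 the flag waits while $c$ travels through qubits 2 and 3 and returns. We denote by $m_1$ the flag bit read after gates 2--5, and by $m_2$ the one read after gates 6--11.

If $c$ is in $|0\rangle$, the block only moves the qubits. If $c$ is in $|1\rangle$, the flag is flipped twice before each of its measurements, gates 3 and 4 cancel, and the data receive
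\begin{equation}
Z_0X_1(Y_2Z_2)(Y_3X_3)=Z_0X_1(iX_2)(-iZ_3)=g_0 .
\end{equation}
Thus the block measures $g_0$ and gives $m_1=m_2=0$. The same holds for the \emph{reversed} block. It starts from the last arrangement in Table~\ref{tab:block}, resets the ancillas, applies gates $12,\dots,6$, measures and resets $f$, applies gates $5,\dots,1$, and measures both ancillas.

The block moves each ancilla past one data qubit, which is exactly the arrangement needed to run it again with all data labels increased by one. A correction cycle consists of four blocks:
\begin{enumerate}
\item the basic block, which measures $g_0$;
\item the shifted block, which measures $g_1$;
\item the shifted block, reversed and relabeled, which measures $g_1'$;
\item the basic block, reversed and relabeled, which measures $g_0'$.
\end{enumerate}
The cycle contains 48 iSWAP gates and returns every qubit to its starting position. Any four consecutive blocks of the repeated circuit give the full syndrome.

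\subsection{State preservation experiment}

A qubit is encoded, stored for $k$ noisy cycles and decoded. To isolate the memory we take the encoding and the final decoding to be ideal; the latter includes two noiseless cycles. Noisy initialization and readout on the same chain are treated in Appendix~\ref{app:spam}.

We define the logical error as $P_L=1-F_e$, where $F_e$ is the entanglement fidelity of the resulting single-qubit channel. The fidelity averaged over the six cardinal states is $1-2P_L/3$.

Every gate, idle period, measurement and reset is a \emph{location}. A \emph{fault} replaces the operation at one location by an arbitrary operation on the same qubits. We use two noise models.

Under \emph{local noise}, each location $\ell$ is at diamond-norm distance $\eta_\ell$ from its ideal version, and $\sum_\ell\eta_\ell\le q$ in every block. This covers the relaxation, dephasing, rotation errors and readout errors of Ref.~\cite{Simakov}. It does not cover leakage or crosstalk.

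Under \emph{depolarizing noise}, each location is followed, independently with probability $p$, by a uniformly random nontrivial Pauli operator on its qubits. We call a memory fault tolerant if, under this noise, its error after $T$ time steps obeys
\begin{equation}
P_L\le C\,T\,p^2
\label{eq:ft}
\end{equation}
with $C$ independent of $T$ and $p$. The first power of $T$ matters. An encoded qubit that is simply left idle has $P_L$ of order $T^2p^2$, so Eq.~\eqref{eq:ft} expresses that errors are actually removed.

\section{Results}

Here we bound the logical error of the chain and compare it with that of the ten-qubit ring. We then describe the decoder that attains the bound and show that no qubit can be spared.

\subsection{Logical error rate}

\begin{theorem}
\label{thm:upper}
With the decoder of Sec.~\ref{sec:decoder}, the seven-qubit chain corrects every set of faults in which any two faults are at least nine blocks apart. Under local noise, after $k$ cycles,
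\begin{equation}
P_L\le\tfrac12\left(e^{34kq^2}-1\right).
\label{eq:general}
\end{equation}
If faults occur independently, with probabilities that sum to at most $q_s$ in each block, then
\begin{equation}
P_L\le34\,k\,q_s^2 .
\label{eq:stochastic}
\end{equation}
\end{theorem}

The proof is given in Sec.~\ref{sec:decoder} and Appendices~\ref{app:faults} and~\ref{app:noise}. A block has a fixed number of locations, so Eq.~\eqref{eq:stochastic} implies Eq.~\eqref{eq:ft}.

The ring circuit of Ref.~\cite{Simakov} has no such bound. There, five ancillas $a_i$ measure the five $g_i$ in four parallel layers, each passing its data qubits in ring order. By reflection symmetry we may take this order to be $i,\dots,i+3$. Up to local basis changes and swaps, the ancillas start in $|+\rangle$ and the first layer consists of CZ gates between $a_i$ and qubit $i$.

Consider the error $X_{a_i}Z_{i+1}$ just before the second layer. It is a single fault of the second-layer gate on this pair. Moved back through the first layer, it becomes $X_{a_i}Z_iZ_{i+1}$, and $X_{a_i}$ acts trivially on $|+\rangle$. The fault is therefore equivalent to $Z_iZ_{i+1}$ at the start of the cycle. The error $X_{i+3}$ at the start of the cycle is a single fault of a first-layer gate. The two differ by the logical operator $Z_iZ_{i+1}X_{i+3}$, so they give the same measurement record. For any decoder their entanglement fidelities sum to at most one.

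There are $5k$ disjoint pairs of this kind. If only the iSWAP gates are subject to depolarizing noise, each of these faults has probability $p/15$, while $q_s=12p$ for the chain. Hence
\begin{equation}
P_L^{\text{ring}}\ge\frac{kp}{3}(1-p)^{20k-1},\qquad
P_L^{\text{chain}}\le4896\,k\,p^2 .
\label{eq:compare}
\end{equation}
The chain thus gains a full order in $p$ with three fewer qubits and four fewer couplers. It can also be run on seven consecutive qubits of the ring.

The price is a longer cycle. A block takes 12 layers of iSWAP gates, at most 14 layers of single-qubit gates, and two rounds of measurement and reset. With the durations used in Ref.~\cite{Simakov} (40, 20 and 600~ns), a cycle lasts about $7.8~\mu$s instead of $0.84~\mu$s. We claim no advantage at the relaxation time $T_1=30~\mu$s considered there. Equation~\eqref{eq:compare} counts every pair of nearby faults as a failure, and for $kp\ll1$ it guarantees an advantage per cycle only when $p$ is below about $7\times10^{-5}$. Locating the true crossover would require a simulation.

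\subsection{Look-up table decoder}
\label{sec:decoder}

As in Ref.~\cite{Chao}, the flags select the table in which the syndrome is looked up. For the basic block the tables, labeled by $m_1m_2$, are
\begin{equation}
\begin{aligned}
\mathcal E_{00}&=\{\text{Pauli operators of weight}\le1\},\\
\mathcal E_{10}&=\{P_0Q_1\},\\
\mathcal E_{01}&=\{I\}\cup\bigl(\{X_1P_2Q_3\}\setminus\{X_1Z_2X_3\}\bigr),
\end{aligned}
\end{equation}
where $P$ and $Q$ range over $I,X,Y,Z$. The other three blocks use the correspondingly shifted and relabeled tables.

Each table contains exactly one operator for each of the 16 syndromes. Indeed, two distinct members of $\mathcal E_{00}$, of $\mathcal E_{10}$, or of $\{X_1P_2Q_3\}$ differ by an operator of weight one or two. In the last set the member with zero syndrome is $X_1Z_2X_3$, which $\mathcal E_{01}$ replaces by $I$.

\begin{lemma}
\label{lem:block}
A single Pauli fault in a block, run in either direction, gives flags $m_1m_2\ne11$ and leaves a data error that belongs to $\mathcal E_{m_1m_2}$ up to a stabilizer. The syndrome bit of that block may be wrong.
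\end{lemma}

The lemma is proved in Appendix~\ref{app:faults}.

The decoder keeps a Pauli frame $D$, initially $I$, and reads the record block by block. We say that a block \emph{fires} if it raises a flag or if its syndrome bit differs from the one predicted by $D$. When block $b$ fires, the decoder takes the syndrome, relative to $D$, from blocks $b+1,\dots,b+4$. It finds the operator with this syndrome in the table selected by the flags of block $b$, multiplies $D$ by it, and resumes at block $b+5$. The frame is applied only at the end, so all of this can be done in post-processing.

Suppose that the frame is correct, that one Pauli fault occurs in block $b$, and that blocks $b+1,\dots,b+8$ are free of faults. If block $b$ fires, the next four blocks give the exact syndrome, and Lemma~\ref{lem:block} shows that the right correction is found. If it does not fire, the data error has weight at most one. A nontrivial error of this kind makes one of the blocks $b+1,\dots,b+4$ fire with flags $00$, and it is identified four blocks later.

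In both cases the frame is correct again, and the decoder is ready, by the end of block $b+8$. Induction over the faults proves the first claim of Theorem~\ref{thm:upper} for Pauli faults.

\subsection{Minimal footprint}

To show that seven qubits are needed, we allow a much wider class of protocols. In each of $T$ steps the qubits are divided into pairs and single qubits, with no restriction on connectivity. Each pair undergoes an arbitrary unitary gate. Each single qubit undergoes an arbitrary quantum instrument, for example idling, a gate, a weak or projective measurement, or a reset. These choices may depend on $T$ and on all earlier outcomes, but not on $p$. Every such operation is subject to depolarizing noise.

The encoder and the final decoder are arbitrary and noiseless, and the decoder receives all the qubits and the whole record. In particular, the code need not be a stabilizer code. We require only that the first step contain a two-qubit gate. On a real device the last two-qubit gate of the encoding circuit serves this purpose.

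\begin{theorem}
\label{thm:lower}
Every such protocol on at most six qubits satisfies either
\begin{equation}
P_L\ge\kappa\,p\,(1-p)^{6T}
\label{eq:first}
\end{equation}
with some $\kappa>0$ independent of $p$, or
\begin{equation}
P_L\ge6\,T(T-1)\,p^2(1-p)^{6T}.
\label{eq:second}
\end{equation}
\end{theorem}

The proof, in Appendix~\ref{app:six}, rests on a rigidity property. A six-qubit encoding that survives a faulty two-qubit gate must be a five-qubit code with one of its qubits spread over the pair on which the gate acts. A protocol that corrects all single faults can move these five qubits around, but it can never couple two of them or learn anything about them. Errors then accumulate as they do in an idle memory.

As $p\to0$, Eq.~\eqref{eq:first} contradicts Eq.~\eqref{eq:ft}, and so does Eq.~\eqref{eq:second} once $T>1+C/6$. Together with Theorem~\ref{thm:upper}, this shows that the minimum number of qubits for a fault-tolerant memory is exactly seven. In particular, no change of gates, schedule or decoder makes the six-qubit ring of Ref.~\cite{Antipov} fault tolerant.

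\section{Conclusion}

We have determined the smallest device on which a qubit can be stored fault-tolerantly with one- and two-qubit operations. Seven qubits are necessary for any code and any connectivity, and an open chain of seven is sufficient. The circuit uses the native iSWAP gate, follows a fixed schedule and is decoded with three 16-entry tables. Its logical error is of second order in the noise, whereas that of the ten-qubit ring circuit is of first order. We have not shown that 48 gates per cycle is optimal, and the performance at present-day coherence times remains to be evaluated numerically.

\appendix

\section{Fault propagation}
\label{app:faults}

This appendix proves Lemma~\ref{lem:block}. By the symmetries of the code it suffices to treat the basic block and its reverse. Phases are ignored, and data errors are written modulo $g_0$.

A data qubit is always the target of a controlled Pauli gate. An error on it therefore stays unchanged and at most adds $Z$ errors to the ancillas. A $Z$ error on an ancilla never reaches the data and never changes a flag; it can only flip the syndrome bit. It remains to follow $X_c$ and $X_f$.

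The error $X_c$ applies the Pauli operator of every later gate controlled by $c$. It raises $m_1$ exactly when it occurs between gates 2 and 5, and $m_2$ exactly when it occurs between gates 6 and 11. If it passes through all of gates 2--5, it is temporarily copied to $f$, and the contributions of gates 3 and 4 cancel. The error $X_f$ flips the next flag measurement and reaches the data only through gate 4.

These rules give Table~\ref{tab:faults}. For example, $X_c$ between gates 8 and 9 produces $Y_3Y_2X_1$ in the forward direction and $X_3Z_2Z_0$ in the reverse direction, and these differ by $g_0$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline\hline
Error & Position $t$ & Data error & $m_1m_2$\\
\hline
$X_c$ & 0, 12 & $I$ & 00\\
$X_c$ & 1, 5 & $Z_0$ & 00\\
$X_c$ & 11 & $X_1$ & 00\\
\hline
$X_c$ & 2, 3, 4 & $Z_0$ or $Z_0Z_1$ & 10\\
$X_f$ & part with gates 1--5 & $I$ or $Z_1$ & 10\\
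\hline
$X_c$ & 6 & $X_1X_2Z_3$ & 01\\
$X_c$ & 7 & $X_1Y_2Z_3$ & 01\\
$X_c$ & 8 & $X_1Y_2Y_3$ & 01\\
$X_c$ & 9 & $X_1Y_2$ & 01\\
$X_c$ & 10 & $X_1$ & 01\\
$X_f$ & part with gates 6--12 & $I$ & 01\\
\hline\hline
\end{tabular}
\caption{Effect of an ancilla bit flip, for both directions of the block. Position $t$ lies between gates $t$ and $t+1$. The intermediate measurement of $f$ separates the two parts.}
\label{tab:faults}
\end{table}

Every row lies in the corresponding $\mathcal E_{m_1m_2}$. This settles all single-qubit locations, including measurements and resets.

For gates 2, 5, 6 and 11, the error $X_cX_f$ on one side of the gate equals $X_c$ on the other side. All faults of these gates thus reduce to rows of the table.

Each remaining gate acts on an ancilla and a data qubit $j$. A fault with no bit flip on the ancilla leaves an error on $j$ alone and raises no flag. A fault with a bit flip gives a row of the table multiplied by an arbitrary $P_j$:
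\begin{equation}
\begin{array}{lll}
\text{gate 1:} & P_0, & m_1m_2=00,\\
\text{gate 12:} & P_1, & m_1m_2=00,\\
\text{gate 3:} & Z_0P_1, & m_1m_2=10,\\
\text{gate 4:} & P_1, & m_1m_2=10,\\
\text{gate 7:} & X_1P_2Z_3, & m_1m_2=01,\\
\text{gates 8, 9:}\quad & X_1Y_2P_3,\quad & m_1m_2=01,\\
\text{gate 10:} & X_1P_2, & m_1m_2=01.
\end{array}
\end{equation}
None of the last three families contains $X_1Z_2X_3$. This proves the lemma.

The list also explains two features of the block. If gate 10 applied $Z$ and gate 7 applied $Y$, a fault in gate 9 could produce the logical operator $X_1Z_2X_3$. Also, the two flags cannot be merged into one, because $Y_1$ from gate 4 and $X_1Y_2Z_3$ from gate 8 differ by the logical operator $Z_1Y_2Z_3$.

\section{General noise}
\label{app:noise}

Here we complete the proof of Theorem~\ref{thm:upper}, using the standard expansion in fault paths~\cite{AGP}. Call a set of locations \emph{sparse} if the block numbers of any two of its members differ by at least nine.

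For Pauli faults on a sparse set, Sec.~\ref{sec:decoder} shows that the circuit acts on the code space as a multiple of the frame $D$, which depends only on the record. Each Kraus operator of an arbitrary fault is a linear combination of ideal Kraus operators with Pauli operators inserted before and after. For each record, the action on the code space is therefore again a multiple of $D$. Arbitrary faults on a sparse set are thus corrected exactly.

For independent faults, consider the pairs of faults whose earlier member lies in a given block and whose later member lies in that block or in one of the next eight. Their expected number is at most $q_s^2/2+8q_s^2$. Summing over $4k$ blocks gives Eq.~\eqref{eq:stochastic}.

For local noise, treat the record as a classical register and write each noisy operation as the ideal one plus $\Delta_\ell$, with $\|\Delta_\ell\|_\diamond=\eta_\ell$. The evolution over the first $n$ blocks becomes a sum over sets $\mathcal F$ of locations, with $\Delta_\ell$ placed at each $\ell\in\mathcal F$. Let $B_n$ be the sum of the terms in which $\mathcal F$ is not sparse, and set $B_n=0$ for $n\le0$. The full sum is a channel, so the sum of the sparse terms has norm at most $1+\|B_n\|_\diamond$.

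Order the locations in time. In a set that is not sparse, let $\ell<\ell'$ be the first two consecutive members that are at most eight blocks apart, with $\ell$ in block $b$. The members before $\ell$ form an arbitrary sparse set in the first $b-9$ blocks. The members after $\ell'$ are unrestricted, so they sum to a channel. Hence
\begin{equation}
\|B_n\|_\diamond\le\frac{17}{2}q^2\sum_{b=1}^n\bigl(1+\|B_{b-9}\|_\diamond\bigr),
\end{equation}
and induction gives $1+\|B_n\|_\diamond\le(1+17q^2/2)^n$.

Now compose the evolution with the encoder and decoder. The term of a nonempty sparse set $\mathcal F$ is an alternating sum, over $\mathcal G\subseteq\mathcal F$, of the logical channels with noisy operations exactly on $\mathcal G$. Each of these channels is the identity, so the term vanishes. The empty set contributes the identity. The logical channel $\Lambda$ therefore satisfies
\begin{equation}
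\|\Lambda-\mathrm{id}\|_\diamond\le\|B_{4k}\|_\diamond\le e^{34kq^2}-1 .
\end{equation}
Equation~\eqref{eq:general} follows from $P_L\le\|\Lambda-\mathrm{id}\|_\diamond/2$.

\section{Six-qubit protocols}
\label{app:six}

This appendix proves Theorem~\ref{thm:lower}. By adding idle qubits we may assume that there are exactly six. Let the stored qubit start in a Bell state $\Phi$ with a reference qubit $R$. We add the Kraus indices of the encoder and of all instruments to the record, where the protocol ignores them. The state conditioned on a record and on the Pauli faults is then pure.

A run has at most $6T$ locations. If some run of nonzero probability with at most one fault does not end in $\Phi$, then Eq.~\eqref{eq:first} holds. From now on we assume that all such runs end in $\Phi$, and we derive Eq.~\eqref{eq:second}.

\subsection{States that survive a two-qubit gate}

Perform the operations of each step one at a time. Fix a moment after the end of the first step and a fault-free record up to that moment, and let $\psi$ be the state of $R$ and the device. Call a pair of qubits \emph{active} if a gate on this pair is the next operation, or was the latest operation on both of its qubits.

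Let $U$ be an isometric dilation of the rest of the protocol, run without faults and including the decoder. Any operator $E$ on one qubit or on an active pair is a linear combination of the identity and single faults. Therefore $UE\psi=\Phi\otimes e_E$ for some vector $e_E$. For two such operators and a traceless operator $O$ on $R$,
\begin{equation}
\langle\psi|O\,E^\dagger E'|\psi\rangle=\langle\Phi|O|\Phi\rangle\langle e_E|e_{E'}\rangle=0 .
\end{equation}
This is the Knill--Laflamme condition~\cite{KL}. It means that
\begin{equation}
\rho_{RJ}=\tfrac{I}{2}\otimes\rho_J
\label{eq:decouple}
\end{equation}
whenever $J$ consists of two qubits, or of an active pair and one more qubit.

Call a pure state $\Omega$ of $R$ and five further qubits \emph{perfect} if all its three-qubit marginals are maximally mixed. We refer to these five qubits as \emph{shares}. An isometry $W$ from the shares to the device is \emph{local with pair $A$} if it is a tensor product of an isometry from one share into the pair $A$ and unitaries from the other four shares to the other four qubits.

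\begin{lemma}
\label{lem:rigid}
If $A$ is active, then $\psi=W\Omega$ with $\Omega$ perfect and $W$ local with pair $A$. In particular, $\rho_A$ has rank two.
\end{lemma}

\begin{proof}
We adapt the entropic proof of the quantum Singleton bound~\cite{Cerf}. Let $u,v,w,x$ be the other four qubits, in any order, and let $S$ be the entropy in bits. Purity and Eq.~\eqref{eq:decouple} give
\begin{equation}
\begin{aligned}
S(Auv)&=S(Rwx)=1+S(wx),\\
S(vwx)&=S(RAu)=1+S(Au).
\end{aligned}
\end{equation}
Adding these equations, we find
\begin{equation}
[S(Auv)-S(Au)]+[S(vwx)-S(wx)]=2 .
\end{equation}
By subadditivity each bracket is at most $S(v)\le1$, so all these inequalities are equalities. Thus $\rho_{Auv}=\rho_{Au}\otimes I/2$ and $\rho_{vwx}=I/2\otimes\rho_{wx}$. Since the order of the four qubits was arbitrary, $\rho_{Auv}=\rho_A\otimes I/4$ and $\rho_{vwx}=I/8$.

The state $\rho_{RAu}=I/2\otimes\rho_A\otimes I/2$ has the same nonzero spectrum as $\rho_{vwx}$. Hence $\rho_A$ is maximally mixed on a two-dimensional subspace, which we take as the fifth share. All triples of shares are maximally mixed, and by purity so are their complements.
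\end{proof}

Two disjoint pairs cannot both be active, since the lemma applied to one of them gives rank four for the other. Each step therefore contains at most one two-qubit gate.

\subsection{The shares are never processed}

By Lemma~\ref{lem:rigid}, the state after the first step is $W\Omega$. We show that each later Kraus operator $K$ along a fault-free run satisfies
\begin{equation}
KW=\sqrt{\pi}\,W',
\label{eq:transport}
\end{equation}
where $W$ is the current local isometry, $W'$ is again local, and $\pi$ is the probability of the outcome. By induction the state then keeps the form $W\Omega$, with the same $\Omega$. Let $A$ be the pair of $W$.

First let $K$ be a gate on a pair $B$. The pair $B$ is active just before the gate, so $\rho_B$ has rank two. If $B=A$, Eq.~\eqref{eq:transport} is immediate. The pair $B$ cannot be disjoint from $A$, since then $\rho_B=I/4$. In the remaining case $A=\{i,j\}$ and $B=\{j,u\}$, and $\rho_B=\rho_j\otimes I/2$ forces $\rho_j$ to be pure. The share in $A$ then resides entirely on qubit $i$. Hence $W$ is also local with pair $B$, and so is $KW$.

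Now let $K$ act on one qubit, which belongs to a share $\alpha$. The polar decomposition on this share gives $KW=W'M_\alpha$, with $W'$ local and $M\ge0$. Since $\alpha$ is maximally mixed, $\pi=\Tr M^2/2$. If $\pi=0$, then $KW=0$ and there is nothing to prove. Otherwise write $M^2=\pi(I+r\sigma)$, where $\sigma$ is a Pauli operator along some axis.

Choose two other shares $\beta,\gamma$ that each occupy a single qubit. Because $\Omega$ is perfect,
\begin{equation}
\rho_{R\alpha\beta\gamma}=(I+\Gamma)/16,
\end{equation}
where $\Gamma$ contains only Pauli products that are nontrivial on all four qubits. This marginal has the same nonzero spectrum as the state $I/4$ of the remaining two shares. The eigenvalues of $\Gamma$ are therefore $3$ and $-1$.

After $K$ the state of $R\beta\gamma$ is
\begin{equation}
I/8+r\Tr_\alpha(\sigma_\alpha\Gamma)/16 .
\end{equation}
The second term is traceless on $R$, so it must vanish by Eq.~\eqref{eq:decouple}. If $\Tr_\alpha(\sigma_\alpha\Gamma)$ were zero, $\Gamma$ would contain on $\alpha$ only the two axes orthogonal to that of $\sigma$. It would then anticommute with $\sigma_\alpha$ and have a spectrum symmetric about zero, which it does not. Hence $r=0$, and Eq.~\eqref{eq:transport} follows.

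Equation~\eqref{eq:transport} is an operator identity, so it applies to every state of the shares. An error on the shares therefore changes neither the distribution of the record nor the operations that are chosen, and it is carried unchanged to the end.

\subsection{Accumulation of errors}

Fix a complete record. Let $W$ be the final local isometry and $U$ a dilation of the decoder. Let $E_0,\dots,E_{15}$ be the Pauli operators of weight at most one on the shares. Each of them is realized by a linear combination of the identity and single faults in the first step, so $UWE_m\Omega=\Phi\otimes e_m$.

Since $\Omega$ is perfect, the 64 vectors $P_RE_m\Omega$ with $P\in\{I,X,Y,Z\}$ form an orthonormal basis for $R$ and the shares. The map $UW$ sends them to $(P_R\Phi)\otimes e_m$.

Let $G$ be a product of traceless unitaries on two different shares. Then $E_mG$ acts on at most three shares and is traceless on at least one of them, so $\langle\Omega|E_mG|\Omega\rangle=0$. The expansion of $G\Omega$ thus contains only basis vectors with $P\ne I$, and the decoded state is orthogonal to $\Phi$.

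In every step at least four qubits each hold a whole share and undergo a single-qubit operation. A Pauli fault at such a location acts as a traceless unitary on that share. For any two steps there are at least $4\cdot3=12$ pairs of such locations on different shares, which gives $6T(T-1)$ pairs in total.

The probability that a given record occurs with faults at exactly one given pair is at least $p^2(1-p)^{6T}$ times the probability of that record without noise. These events are disjoint, and each has zero entanglement fidelity. Summing over pairs and records gives Eq.~\eqref{eq:second}.

\section{Initialization and readout}
\label{app:spam}

The whole experiment for a cardinal state can be run on the chain with noisy operations. We combine a flagged logical measurement, as in Ref.~\cite{Chao}, with Shor's repetition rule~\cite{Shor}.

On the code space $X_0Z_1X_2=-Z_L$, and relabeling gives $-X_L$ and $-Y_L$. Between two cycles, this operator is measured by a \emph{logical block}. It resets $c$ to $|+\rangle$ and $f$ to $|0\rangle$, applies
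\begin{equation}
\begin{gathered}
(c,0,X),\ (c,f,X),\ (c,1,X),\ (c,2,Z),\\
(c,2,Y),\ (c,1,Y),\ (c,f,X),
\end{gathered}
\end{equation}
and measures $X_c$ and $Z_f$. It then resets $c$ to $|0\rangle$ and returns it to the end of the chain by $(c,0,Z)$.

The stored state is an eigenstate of the measured operator, so errors matter only modulo this operator. By the rules of Appendix~\ref{app:faults}, a fault that raises the flag leaves an error on qubits 1 and 2, which its syndrome identifies. Any other fault leaves an error of weight at most one. The decoder treats a logical block as firing only when its flag is raised, in which case it uses the table $\{P_1Q_2\}$. It skips logical blocks when collecting a syndrome.

\emph{Initialization.} Start from any state of the data and run four rounds, each consisting of a cycle and a logical block. Each round returns the eigenvalues of five independent commuting operators. Pauli faults only permute their joint eigenstates, so for the statistics of the record we may assume that the input is one of these eigenstates.

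Take the first two consecutive rounds that agree and raise no flag. With at most one fault such rounds exist, because either rounds 1 and 2 or rounds 3 and 4 are both free of faults. One of the two chosen rounds is free of faults. Their five bits therefore describe the state at the end of the second one, up to an error of weight at most one. Choose $D$ to map the desired logical state to the eigenstate with these bits, and start the decoder at that point.

\emph{Readout.} After $k\ge2$ storage cycles, run three logical blocks with two cycles between successive ones. Correct each outcome by the current frame and take the majority. Any isolated fault is resolved within the next eight syndrome blocks, so it affects at most one of the three outcomes.

Initialization takes 20 blocks, and isolated faults can affect the three outcomes only if they occur in the last 27 blocks. The result is therefore correct whenever any two Pauli faults are at least 30 blocks apart. Under depolarizing noise, including measurement errors of probability $O(p)$, the whole experiment fails with probability $O(kp^2)$.

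\end{document}
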